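\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Conj}{Conjecture}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{Question}{Question}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Ge--Liu bounds for equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $N_\alpha(d)$ for the largest size of a family of lines in $\mathbb R^d$ that meet pairwise at the angle $\arccos(\alpha)$. Ge and Liu established Balla's conjectured bound on $N_\alpha(d)$ for $\alpha=\frac1{1+2\sqrt3}$ and $\alpha=\sqrt5-2$. We give a short, self-contained proof that treats both angles at once. The main observation holds for every $\alpha$: a family of more than $\frac{(1-\alpha^2)(1-2\alpha^2)}{2\alpha^4}$ such lines lies close to a single axis. One application of the Cauchy--Schwarz inequality then bounds the degrees of an associated graph by $\frac{1-\alpha}{\alpha^2(3+\alpha)}$.
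\end{abstract}

\section{Introduction}

Lines through the origin of $\mathbb R^d$ are \emph{equiangular} if all pairs of them meet at one common angle. For $\alpha\in(0,1)$, we write $N_\alpha(d)$ for the largest possible number of such lines when this angle is $\arccos(\alpha)$.

Lemmens and Seidel \cite{LS} computed $N_{1/3}(d)$ in 1973. Their conjectured formula for $N_{1/5}(d)$ was proved by Cao, Koolen, Lin, and Yu \cite{CKLY}, and again by Ge and Liu \cite{GL1}. For a general angle, put
\[
\lambda:=\frac{1-\alpha}{2\alpha},\qquad
n_\alpha:=\frac{(1-\alpha^2)(1-2\alpha^2)}{2\alpha^4}.
\]
The \emph{spectral radius order} $\kappa_\lambda$ of Jiang and Polyanskii \cite{JP} is the least order of a graph with spectral radius $\lambda$, or $\infty$ if there is no such graph. Building on \cite{Bukh,BDKS,JP}, Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ} showed that $N_\alpha(d)=\lfloor\kappa_\lambda(d-1)/(\kappa_\lambda-1)\rfloor$ when $\kappa_\lambda$ is finite and $d$ is large. Balla proposed a bound for all dimensions.

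\begin{Conj}[\cite{Balla}]\label{conj}
Whenever $\kappa_\lambda$ is finite, every $d\ge1$ satisfies
\[
N_\alpha(d)\le\max\left\{n_\alpha,\left\lfloor\frac{\kappa_\lambda(d-1)}{\kappa_\lambda-1}\right\rfloor\right\}.
\]
\end{Conj}

The three angles with $\kappa_\lambda\le3$ are settled in \cite{LS,CKLY,GJTW}. Ge and Liu \cite{GL2} used long cycles to disprove the conjecture for infinitely many angles. Their main theorem, which we reprove here, confirms it for two angles with $\kappa_\lambda=4$.

\begin{theorem}[{\cite[Theorem 2]{GL2}}]\label{thm:main}
In every dimension $d\ge1$,
\[
N_{\frac1{1+2\sqrt3}}(d)\le\max\left\{169,\left\lfloor\frac{4(d-1)}3\right\rfloor\right\}
\]
and
\[
N_{\sqrt5-2}(d)\le\max\left\{135,\left\lfloor\frac{4(d-1)}3\right\rfloor\right\}.
\]
\end{theorem}

The proof in \cite{GL2} is the only earlier one that we know of. Like ours, it bounds the degrees of an associated graph and then estimates a rank. Its main work is the degree bound. Balla's projection inequality \cite{Balla} bounds the degrees by a function of the number of lines and the top eigenvalue of their Gram matrix. Ge and Liu maximize this function in the first variable, split the range of the second, and check polynomial inequalities with irrational coefficients. They do this separately for each angle, and obtain degrees at most $8$ and $7$.

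We replace that analysis by the following geometric statement.

\begin{theorem}\label{thm:axis}
Let $\alpha\in(0,1)$, and let $v_1,\dots,v_n\in\mathbb R^d$ be unit vectors with $\langle v_i,v_j\rangle=\pm\alpha$ for $i\ne j$. If $n>n_\alpha$, then some unit vector $y$ satisfies
\[
\langle y,v_j\rangle^2>\frac{\alpha}{1+\alpha}\qquad\text{for all }j.
\]
\end{theorem}

We too start from Balla's inequality, and we include its short proof. What we add is the observation that, after the hypothesis $n>n_\alpha$ is inserted, its two sides have a common factor. Cancelling that factor gives Theorem~\ref{thm:axis}. A degree bound in closed form follows for every $\alpha$, and for both of the angles above it gives degrees at most $4$. With degrees this small, a crude count finishes the proof, and the classification of graphs of spectral radius below $2$ is not needed. The whole argument uses only basic linear algebra and the Perron--Frobenius theorem.

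\section{Preliminaries}

For a graph $G$, the symbols $A_G$, $\lambda_1(A_G)$ and $\Delta_G$ stand for its adjacency matrix, spectral radius and maximum degree. By the Perron--Frobenius theorem, the spectral radius of a connected graph is a simple eigenvalue and has a positive eigenvector, the \emph{Perron vector}. The Rayleigh quotient of the all-one vector $\mathbf 1$ shows that $\lambda_1(A_G)$ is at least the average degree of $G$.

Picking a unit vector on each of $n$ equiangular lines gives a \emph{spherical $\{-\alpha,\alpha\}$-code} $\mathscr C=\{v_1,\dots,v_n\}$. Its \emph{associated graph} $G$ has vertex set $\mathscr C$, and two vectors are adjacent when their inner product is $-\alpha$. Expanding the square gives, for $x\in\mathbb R^n$,
\begin{equation}\label{eq:gram}
\frac1{2\alpha}\Bigl\|\sum_i x_iv_i\Bigr\|^2=Q(x)+\frac12(\mathbf 1^Tx)^2,
\qquad\text{where } Q(x):=x^T(\lambda I-A_G)x.
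\end{equation}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Rank estimates}

The ideas of this subsection are known. Part $(i)$ below is the count in \cite{JTYZZ}. Part $(ii)$ adapts a lemma of Balla and Buci\'c \cite[Lemma 2.3]{BB}. We state it for the vectors themselves, so that $G$ need not be connected.

\begin{lemma}\label{lemma:rank}
Let $G$ be the associated graph of a spherical $\{-\alpha,\alpha\}$-code of size $n$ in $\mathbb R^d$.
\begin{itemize}
\item[$(i)$] If $\lambda_1(A_G)\le\lambda$ and $n\ge\kappa_\lambda$, then $n-d\le n/\kappa_\lambda-1$.
\item[$(ii)$] If $G$ has a connected induced subgraph $H$ on $h$ vertices with $\lambda_1(A_H)>\lambda$, then $n-d\le h\Delta_G$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The solutions of $\sum_ix_iv_i=0$ form a space of dimension at least $n-d$. Since $Q$ is positive semidefinite, \eqref{eq:gram} shows that each solution satisfies $A_Gx=\lambda x$ and $\mathbf 1^Tx=0$. Suppose that exactly $\ell$ components of $G$ have spectral radius $\lambda$, so that $\ell\le n/\kappa_\lambda$. Their Perron vectors form a basis of $\ker(\lambda I-A_G)$, and none of them is orthogonal to $\mathbf 1$. Hence $n-d\le\max\{\ell-1,0\}\le n/\kappa_\lambda-1$.

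$(ii)$ Let $T$ be the set of vertices with no neighbor in $H$. Then $|T|\ge n-h\Delta_G$, so it suffices to show that the vectors in $T$ are linearly independent. Note that $T$ is disjoint from $H$, because $H$ is connected and has an edge.

Let $f$ be the Perron vector of $H$, extended by zero, so that $Q(f)<0$. Given $x\neq0$ supported on $T$, put $g:=(|x_i|)_i$ and choose $c>0$ with $\mathbf 1^T(g-cf)=0$. By \eqref{eq:gram}, and since no edge joins $T$ to $H$,
\[
0\le Q(g-cf)=Q(g)+c^2Q(f)<Q(g)\le Q(x).
\]
Thus $\sum_ix_iv_i\ne0$, again by \eqref{eq:gram}.
\end{proof}

\subsection{A common axis and the maximum degree}

Our goal here is the following degree bound.

\begin{theorem}\label{thm:degree}
Any $n>n_\alpha$ equiangular lines with common angle $\arccos(\alpha)$ are spanned by unit vectors whose associated graph $G$ satisfies
\[
\Delta_G<\frac{1-\alpha}{\alpha^2(3+\alpha)}.
\]
\end{theorem}

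We first find the axis. Up to and including \eqref{eq:balla}, the next proof follows Balla's projection method, and \eqref{eq:balla} is a form of his inequality \cite[Theorem 2.1]{Balla}.

\begin{proof}[Proof of Theorem \ref{thm:axis}]
Put $D:=1+\alpha^2(n-1)$. The hypothesis $n>n_\alpha$ says exactly that
\begin{equation}\label{eq:D}
D>\frac{1-\alpha^2}{2\alpha^2}.
\end{equation}
Let $y$ be a unit eigenvector for the largest eigenvalue $\theta$ of the positive semidefinite matrix $F:=\sum_iv_iv_i^T$. Then $nD=\tr(F^2)\le\theta\tr(F)=\theta n$. Also, $\theta$ is an eigenvalue of the Gram matrix of the $v_i$, whose absolute row sums are $1+\alpha(n-1)\le D/\alpha$. So $r:=\theta/D$ satisfies
\begin{equation}\label{eq:r}
1\le r\le1/\alpha.
\end{equation}

Give the symmetric $d\times d$ matrices the inner product $\tr(XY)$, and let $J$ be the $n\times n$ all-one matrix. The matrices $v_iv_i^T$ have Gram matrix
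\[
K=(1-\alpha^2)I+\alpha^2J,\qquad\text{with}\qquad
K^{-1}=\frac1{1-\alpha^2}\Bigl(I-\frac{\alpha^2}DJ\Bigr).
\]
The orthogonal projection of a symmetric matrix $Y$ onto their span has squared norm $b^TK^{-1}b$, where $b_i:=v_i^TYv_i$. Therefore
\begin{equation}\label{eq:bessel}
\sum_ib_i^2-\frac{\alpha^2}D\Bigl(\sum_ib_i\Bigr)^2\le(1-\alpha^2)\tr(Y^2).
\end{equation}
Fix $j$, put $p:=\langle y,v_j\rangle$, and take $Y=\frac12(yv_j^T+v_jy^T)$. Then $b_i=\langle y,v_i\rangle\langle v_i,v_j\rangle$. Using $Fy=\theta y$, we get
\[
\sum_ib_i=\theta p,\qquad
\sum_ib_i^2=\alpha^2\theta+(1-\alpha^2)p^2,\qquad
\tr(Y^2)=\frac{1+p^2}2,
\]
so \eqref{eq:bessel} becomes
\begin{equation}\label{eq:balla}
\theta-\frac{\theta^2p^2}{D}\le\frac{1-\alpha^2}{2\alpha^2}\,(1-p^2).
\end{equation}

If $p^2=1$, there is nothing to prove. Otherwise \eqref{eq:D} makes the right side of \eqref{eq:balla} less than $D(1-p^2)$. Dividing by $D$ gives $r-r^2p^2<1-p^2$, that is,
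\[
r-1<(r-1)(r+1)\,p^2.
\]
In particular $r\ne1$, so $r>1$ by \eqref{eq:r}. Cancelling $r-1$ and using \eqref{eq:r} again, we obtain
\[
p^2>\frac1{r+1}\ge\frac\alpha{1+\alpha}.\qedhere
\]
\end{proof}

As in \cite{Balla}, we let the top eigenvector choose the signs. We then test the axis against one vertex and its neighbors, a step close in spirit to the bootstrapping of degree bounds in that paper.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Theorem~\ref{thm:axis}, there are a unit vector $y$ and unit vectors $v_j$ on the lines such that $\langle y,v_j\rangle>\sqrt{\alpha/(1+\alpha)}$ for all $j$. Let $v$ be a vertex of their associated graph with neighbors $w_1,\dots,w_k$, where $k\ge1$, and put
\[
z:=\sum_{i=1}^k(w_i+\alpha v).
\]
Then $z\perp v$ and $\langle y,z\rangle^2>k^2\alpha(1+\alpha)$. Since $\langle w_i+\alpha v,w_j+\alpha v\rangle=\langle w_i,w_j\rangle-\alpha^2$, we also have
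\[
\|z\|^2\le k(1-\alpha^2)+k(k-1)(\alpha-\alpha^2)=k(1-\alpha)(1+k\alpha).
\]
The component of $y$ orthogonal to $v$ has squared length $1-\langle y,v\rangle^2<\frac1{1+\alpha}$. So the Cauchy--Schwarz inequality gives
\[
k^2\alpha(1+\alpha)<\langle y,z\rangle^2\le\frac{k(1-\alpha)(1+k\alpha)}{1+\alpha},
\]
which rearranges to $k\alpha^2(3+\alpha)<1-\alpha$.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two angles have the following parameters:
\begin{align*}
\alpha&=\tfrac1{1+2\sqrt3}, & \lambda&=\sqrt3, & n_\alpha&=90+46\sqrt3<170;\\
\alpha&=\sqrt5-2, & \lambda&=\tfrac{1+\sqrt5}2, & n_\alpha&=68+30\sqrt5<136.
\end{align*}
In both cases $\lambda<\frac74$, or equivalently $\alpha>\frac29$. Moreover $\kappa_\lambda=4$: the star and the path on four vertices realize the two values of $\lambda$, and every smaller graph has spectral radius $0$, $1$, $\sqrt2$ or $2$.

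Take $n$ equiangular lines in $\mathbb R^d$, with $n\ge170$ for the first angle or $n\ge136$ for the second. We must show that $n\le\frac{4(d-1)}3$, that is,
\begin{equation}\label{eq:goal}
n-d\le\frac n4-1.
\end{equation}
The bound in Theorem~\ref{thm:degree} is decreasing in $\alpha$ and equals $\frac{567}{116}<5$ at $\alpha=\frac29$. Hence the lines have an associated graph $G$ with $\Delta_G\le4$.

If $\lambda_1(A_G)\le\lambda$, then \eqref{eq:goal} is Lemma~\ref{lemma:rank}\,$(i)$.

Otherwise some component of $G$ has spectral radius greater than $\lambda$. If it has at most $8$ vertices, call it $H$. If it has more, let $H$ be any connected induced subgraph of it on $8$ vertices. Such an $H$ has at least $7$ edges, so $\lambda_1(A_H)\ge\frac74>\lambda$. Either way, Lemma~\ref{lemma:rank}\,$(ii)$ gives $n-d\le8\cdot4=32$, and \eqref{eq:goal} follows from $n\ge136$.
\end{proof}

\section{Concluding remarks}

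The same argument proves Conjecture~\ref{conj} for the three angles with $\kappa_\lambda\le3$. Suppose that $n>n_\alpha$, and take $G$ from Theorem~\ref{thm:degree}. By Lemma~\ref{lemma:rank}\,$(i)$, only the case $\lambda_1(A_G)>\lambda$ needs attention.
\begin{itemize}
\item For $\alpha=\frac13$ we get $\Delta_G\le1$, so this case does not occur.
\item For $\alpha=\frac1{1+2\sqrt2}$ we have $n\ge87$ and $\Delta_G\le3$. Since $\frac32>\sqrt2$, we can take $h\le4$, and then $n-d\le12<\frac n3-1$.
\item For $\alpha=\frac15$ we have $n\ge277$ and $\Delta_G\le6$. Every graph of spectral radius greater than $2$ has a connected induced subgraph on at most $10$ vertices with the same property \cite{CDG}. So $n-d\le60<\frac n3-1$.
\end{itemize}

The hypothesis $n>n_\alpha$ in Theorem~\ref{thm:axis} cannot be weakened to $n\ge n_\alpha$. For the $28=n_{1/3}$ equiangular lines in $\mathbb R^7$ we have $F=4I$. Thus $\langle y,v_j\rangle^2$ has average $\frac17<\frac14$ for every unit vector $y$.

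Three more values of $\lambda$ have $\kappa_\lambda=4$. They are the spectral radii of the triangle with a pendant edge, of $K_4$ minus an edge, and of $K_4$. Theorem~\ref{thm:degree} still applies to them; for example, it gives $\Delta_G\le13$ when $\alpha=\frac17$ and $n>1128$. However, all three exceed $\sqrt{2+\sqrt5}$, so the minimal graphs of spectral radius greater than $\lambda$ have unbounded order \cite{JP}. Our choice of $H$ therefore does not carry over.

\begin{Question}
Can Theorem~\ref{thm:degree} be combined with a finer rank estimate to decide Conjecture~\ref{conj} for these three angles?
\end{Question}

\end{document}
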